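\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notations}{Notations}

\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Short Proof of the Sharp Asymptotics for the Steady Pressure-free Prandtl System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the estimates of Gao and Zhao on the downstream convergence of steady pressure-free Prandtl solutions to the Blasius flow: the derivative $\partial_x^i\partial_y^j$ of the difference decays like $x^{-1-i-j/2}$. In von Mises variables the velocity solves the porous medium equation, which contracts a weighted $L^1$ distance. Scaling turns this fact into the sharp rate, and one elementary barrier carries the rate to the wall. No eigenvalue problem or weighted energy estimate is needed. The smallness and concavity assumptions are removed, and Gaussian decay of the data is relaxed to algebraic decay.
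\end{abstract}

\section{Introduction}

We study the steady Prandtl system without pressure gradient,
\begin{equation}\label{prandtl}
uu_x+vu_y-u_{yy}=0,\qquad u_x+v_y=0,
\end{equation}
in the quadrant $D=\{x>0,\ y>0\}$, subject to
\begin{equation}\label{boundary}
u(x,0)=v(x,0)=0,\qquad u(0,y)=u_0(y),\qquad \lim_{y\to\infty}u(x,y)=1.
\end{equation}
In the von Mises variables
\[
t=x+1,\qquad \psi=\int_0^y u(x,y')\,dy',\qquad U(t,\psi)=u(x,y),\qquad w=U^2,
\]
the system becomes
\begin{equation}\label{pme}
w_t=\sqrt w\,w_{\psi\psi},\qquad\text{or equivalently}\qquad 2U_t=(U^2)_{\psi\psi},
\end{equation}
for $t>1$ and $\psi>0$, with $w(t,0)=0$ and initial value $w(1,\cdot)=w_0$. Moreover $w_\psi=2u_y$ and $w_t=2u_{yy}$. Existence is due to Oleinik \cite[Theorem 2.1.1]{OS}.

\begin{theorem}[Oleinik]\label{Oleinik}
Let $u_0\in C_b^{2,\alpha}([0,\infty))$ for some $\alpha\in(0,1)$. Suppose that $u_0>0$ on $(0,\infty)$, $u_0(0)=0$, $u_0'(0)>0$, $u_0(\infty)=1$, and $u_0''(y)=O(y^2)$ as $y\to0$. Then \eqref{prandtl}--\eqref{boundary} has a global classical solution with $u>0$ for $y>0$. The functions $u$, $u_y$, $u_{yy}$ are bounded and continuous on $[0,X]\times[0,\infty)$ for every $X$.
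\end{theorem}

These hypotheses are in force throughout, and $u$ always denotes this solution. It is to be compared with the Blasius flow \cite{Bl},
\[
\bar u(x,y)=f'\Big(\frac{y}{\sqrt{2(x+1)}}\Big),\qquad f'''+ff''=0,\quad f(0)=f'(0)=0,\quad f'(\infty)=1 .
\]

Serrin \cite{Se} showed that $u-\bar u\to0$ uniformly in $y$ as $x\to\infty$, and Peletier \cite{Pe} obtained a convergence result of $L^1$ type. Rates close to $(x+1)^{-1/2}$ were found by Iyer \cite{Iy} for small perturbations, and by Wang and Zhang \cite{WZ2} for large data with Gaussian decay. Higher regularity was established by Guo and Iyer \cite{GI} and by Wang and Zhang \cite{WZ1}.

The sharp rate $(x+1)^{-1}$ was first proved by Jia, Lei and Yuan \cite{JLY}, for small localized perturbations and for data with $0\le 1-u_0\lesssim(1+y)^{-4}$. They combine a nearly conserved weighted $L^1$ norm with Nash-type inequalities and iterated energy estimates. Gao and Zhao \cite{GZ} then obtained sharp rates for derivatives, namely
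\begin{equation}\label{rate}
\big\|\partial_x^i\partial_y^j(u-\bar u)(x,\cdot)\big\|_{L^\infty_y}\lesssim (x+1)^{-1-i-\frac j2}\qquad\text{for } x>0,\quad 2i+j\le N .
\end{equation}
Their proofs rest on the principal eigenfunction of the linearized operator. They use weighted energy estimates for small data and a sequence of barriers for large data.

Since \eqref{rate} is uniform down to $x=0$, it requires compatibility conditions at the corner. Repeated use of \eqref{pme} expresses $\partial_t^kw$ through $w,\partial_\psi w,\dots,\partial_\psi^{2k}w$. Let $w_k(\psi)$ be this expression evaluated on $w_0$. We call $u_0$ \emph{compatible to order $K$} if, for small $\psi>0$, the function $w_0$ has $2K$ weak derivatives and
\begin{equation}\label{compat}
w_k(\psi)=O(\psi),\qquad 1\le k\le K.
\end{equation}
For $K=1$ this is Oleinik's condition $u_0''=O(y^2)$. The higher-order conditions are assumed but not written out in \cite{GZ}. We read them as \eqref{compat} with $K=K_0$, which is the form in which they enter the barrier arguments there.

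\begin{theorem}[{Gao and Zhao \cite[Theorems 1.3--1.5]{GZ}}]\label{GZthm}
Let $K_0\ge1$ and $\varepsilon>0$. Estimate \eqref{rate} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $N=2K_0-1$, the sum $\sum_{j\le 2K_0}\|e^{y^2/8}\partial_y^j(u_0-\bar u(0,\cdot))\|_{L^2}$ is small, and $u_0$ is compatible to order $K_0$.
\item $N=0$ and $|u_0-1|\lesssim e^{-\varepsilon y^2}$.
\item $N=2K_0$, $u_0$ is concave and compatible to order $K_0$, and $|\partial_y^j(u_0-1)|\lesssim e^{-\varepsilon y^2}$ for $0\le j\le2K_0$.
\end{enumerate}
\end{theorem}

We prove all three cases by one argument, under weaker hypotheses.

\paragraph{General Initial Data Case:}
\begin{theorem}\label{main1}
If $\int_0^\infty y\,|u_0(y)-1|\,dy<\infty$, then $\|u(x,\cdot)-\bar u(x,\cdot)\|_{L^\infty_y}\lesssim(x+1)^{-1}$ for all $x>0$.
\end{theorem}

\paragraph{Higher-order Derivatives:}
\begin{theorem}\label{main2}
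Let $N\ge1$. If $|\partial_y^j(u_0-1)|\lesssim(1+y)^{-3}$ for $0\le j\le N$, and $u_0$ is compatible to order $\lceil N/2\rceil$, then \eqref{rate} holds.
\end{theorem}

Theorem \ref{main1} contains case (b) of Theorem \ref{GZthm}, and Theorem \ref{main2} with $N=2K_0$ contains case (c). In case (a), the Sobolev inequality on the intervals $[y,y+1]$ gives Gaussian decay of $\partial_y^j(u_0-1)$ for $j\le 2K_0-1$. Hence Theorem \ref{main2} applies with $N=2K_0-1$.

Away from $x=0$ the extra hypotheses of Theorem \ref{main2} can be dropped. This is the only place where we use a regularity result from the literature on \eqref{prandtl} beyond Theorem \ref{Oleinik}.

\begin{corollary}\label{cor}
Under the hypothesis of Theorem \ref{main1} alone, the bound in \eqref{rate} holds for all $i,j\ge0$ and $x\ge1$.
\end{corollary}

\paragraph{Optimality Demonstration:}
\begin{example}[\cite{JLY,GZ}]
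Take $u(x,y)=\bar u(x+c,y)$ with $c>0$. Then
\[
\partial_x^i\partial_y^j(u-\bar u)=c\,\partial_x^{i+1}\partial_y^j\bar u+O\big((x+1)^{-2-i-j/2}\big).
\]
By self-similarity, the supremum norm of the first term is a positive multiple of $(x+1)^{-1-i-j/2}$. So no exponent in \eqref{rate} can be improved.
\end{example}

We now describe the proof. The second form of \eqref{pme} is the porous medium equation, and $\psi$ is a harmonic function vanishing at the wall. Therefore $\int_0^\infty\psi\,|U-\bar U|\,d\psi$ is nonincreasing in $t$. In the variable $\eta=\psi/\sqrt t$ this reads
\[
\int_0^\infty\eta\,|U-\bar U|\,d\eta\lesssim t^{-1},
\]
which is already the sharp rate, for data of any size. Where $\eta\ge\eta_0>0$ the equation is uniformly parabolic, so every derivative inherits this rate. In a thin strip $\eta\le\eta_0$, diffusion dominates the lower-order terms, and a concave barrier transfers the rate from the edge of the strip to its interior.

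The individual tools are known. The weighted contraction is a standard property of the porous medium equation (see \cite{Va}, and \cite{KV} for the role of the first moment on the half-line). Integral estimates for the present problem go back to \cite{Pe}, and the closest precedent is the use of a weighted $L^1$ norm in \cite{JLY}. We work with $U-\bar U$ instead of $w-\bar w$, so the norm is exactly monotone and no iteration is needed. Barriers of the form $\psi-\psi^{1+\gamma}$ appear in \cite{OS,WZ1,GZ}, the rescaling near the wall appears in \cite{WZ1}, and the doubling of variables in Section \ref{corner} adapts Kruzhkov's method \cite{Kr}.

Section 2 contains the contraction, the classical parabolic estimates and the barrier. Theorem \ref{main1} is proved in Section 3. Theorem \ref{main2} and Corollary \ref{cor} are proved in Section 4.

\begin{notations}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ when $A\lesssim B\lesssim A$. Constants may depend on $u_0$, on the number of derivatives, and on any indicated parameter. A bar marks a quantity formed from the Blasius flow. We set
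\[
\eta=\psi/\sqrt t,\qquad \phi=w-\bar w,\qquad \cP=\partial_t-U\partial_\psi^2 .
\]
For a function $g$ of $t$ and one space variable, $\|g\|_{N,E}$ is the sum over $2i+j\le N$ of the suprema, in the interior of $E$, of its derivatives of order $i$ in $t$ and $j$ in space.
\end{notations}

\section{Preliminary}

From now on we assume $\int_0^\infty y|u_0-1|\,dy<\infty$.

The Blasius flow is $\bar U=F(\eta)$, where $F(\sqrt2f(z))=f'(z)$. Since $f''(z)=f''(0)\exp(-\int_0^zf)>0$, the function $1-F$ and its derivatives decay faster than any power at infinity. By Taylor's formula at $z=0$, the quotient $F(s^2)/s$ is smooth and positive for $s\ge0$. In particular,
\begin{equation}\label{blasius}
\bar w\sim\min(\eta,1),\qquad\text{and}\qquad |\partial_t^k\bar w|\lesssim t^{-k}\eta\quad\text{for }\eta\le1 .
\end{equation}

\begin{lemma}\label{contraction}
Let $U$ and $V$ be positive classical solutions of $2U_t=(U^2)_{\psi\psi}$ in $\{t>1,\ \psi>0\}$. Suppose they are continuous up to the boundary, vanish at $\psi=0$, and are bounded for bounded $t$. Then
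\[
\int_0^\infty\psi\,(U-V)_+(t,\psi)\,d\psi\le\int_0^\infty\psi\,(U-V)_+(1,\psi)\,d\psi\qquad\text{for }t\ge1.
\]
\end{lemma}

\begin{proof}
The functions $U-V$ and $U^2-V^2$ have the same sign. Kato's inequality therefore gives $2\partial_t(U-V)_+\le\partial_\psi^2(U^2-V^2)_+$ in the sense of distributions. Test this with $\zeta=\psi e^{-\epsilon\psi}$. This is allowed because cutting off $\zeta$ at distance $\sigma$ from the wall produces an error $O\big(\sigma^{-1}\int_0^{2\sigma}(U^2-V^2)_+\,d\psi\big)$, which tends to $0$. Since $\zeta''\le\epsilon^2\zeta$, we get for $t\le T$
\[
\frac{d}{dt}\int_0^\infty\zeta\,(U-V)_+\,d\psi\le C_T\,\epsilon^2\int_0^\infty\zeta\,(U-V)_+\,d\psi .
\]
Apply Gr\"onwall's inequality and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{basic}
For all $t\ge1$,
\begin{equation}\label{two}
w\sim\min(\eta,1),\qquad \int_0^\infty\psi\,|\phi(t,\psi)|\,d\psi\lesssim1 .
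\end{equation}
\end{lemma}

\begin{proof}
For each $\lambda>0$, the function $\lambda F\big(\psi/\sqrt{1+\lambda(t-1)}\big)$ is a solution with initial value $\lambda F(\psi)$. We have $w_0'(0)>0$, $w_0(\infty)=1$, and $w_0>0$ on $(0,\infty)$. Hence $\sqrt{w_0}$ lies between two of these initial values. Lemma \ref{contraction} preserves both inequalities, which gives the first claim.

At $t=1$ we have $\psi\lesssim y$ and $d\psi\lesssim dy$, so $\int\psi|U-\bar U|\,d\psi$ is finite. It stays bounded by Lemma \ref{contraction}, and $|\phi|\lesssim|U-\bar U|$.
\end{proof}

The next lemma collects what we need from the theory of uniformly parabolic equations \cite{LSU,Li}.

\begin{lemma}\label{classical}
Let $J'\Subset J$ be bounded intervals, let $t_0<t_1<t_2$, and put $Q=(t_0,t_2]\times J$. Let $w$ and $\tilde w$ be classical solutions of \eqref{pme} in $Q$ with values in $[\Lambda^{-1},\Lambda]$.
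\begin{enumerate}[(a)]
\item For every $N$, we have $\|w-\tilde w\|_{N,[t_1,t_2]\times J'}\le C\|w-\tilde w\|_{L^1(Q)}$.
\item If $w$ is continuous up to $t=t_0$ and $m=\|w(t_0,\cdot)-1\|_{W^{N,\infty}(J)}$ is finite, where $N\ge1$, then
\[
\|w-1\|_{N,[t_0,t_2]\times J'}\le C\big(\|w-1\|_{L^1(Q)}+m\big).
\]
\end{enumerate}
The constants depend only on $N$, $\Lambda$, the geometry up to translation, and, in (b), an upper bound for $m$.
\end{lemma}

\begin{proof}
(a) The function $U=\sqrt w$ solves $U_t=(UU_\psi)_\psi$. The De Giorgi--Nash and Schauder estimates bound all derivatives of $w$ in the interior, and likewise those of $\tilde w$. Thus
\[
\cP(w-\tilde w)=\frac{\tilde w_{\psi\psi}}{\sqrt w+\sqrt{\tilde w}}\,(w-\tilde w)
\]
is a linear equation with controlled smooth coefficients. Apply to it the local $L^1$--$L^\infty$ estimate and the Schauder estimates.

(b) The same estimates hold up to the initial line, and $W^{N,\infty}\subset C^{N-1,1/2}$. Applied to $\cP(w-1)=0$, they bound $\partial_\psi^j(w-1)$ for $j\le N-1$ by the required quantity. The function $g=\partial_\psi^{N-1}(w-1)$ has Lipschitz initial data and solves $\cP g=(N-1)U_\psi g_\psi+r$, where $r$ involves only derivatives already bounded. Comparison with a multiple of $((\psi-\psi_*)^2+C(t-t_0))^{1/2}$ gives $g-g(t_0,\psi_*)=O(\sqrt{t-t_0}+|\psi-\psi_*|)$. The interior gradient estimate at scale $\sqrt{t-t_0}$ then bounds $g_\psi$. All these bounds are linear in $\|w-1\|_{L^1(Q)}+m$. The $t$-derivatives follow from \eqref{pme}.
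\end{proof}

Our barrier is the concave function
\[
\beta_\epsilon(r)=r-r^{5/4}+\epsilon\sqrt r,\qquad 0<r\le\tfrac1{16},\quad 0<\epsilon\le1 .
\]
Since $-\beta_\epsilon''=\frac5{16}r^{-3/4}+\frac\epsilon4r^{-3/2}$, it satisfies
\begin{equation}\label{beta}
\beta_\epsilon\ge \tfrac12r,\qquad r\beta_\epsilon'\le\beta_\epsilon,\qquad -\beta_\epsilon''\ge\tfrac14r^{-7/4}\beta_\epsilon,\qquad -\beta_1''\ge\tfrac18r^{-2}\beta_1 .
\end{equation}

\begin{lemma}\label{wall}
Let $n\ge1$ and let $h$ be smooth on $\{t\ge2,\ 0<\eta\le1\}$. Suppose that $h=O(\psi)$ when $t$ stays bounded, that $h=O(t^{-n})$ when $\eta$ stays away from $0$, and that
\[
|\cP h|\le A\,t^{-1}\kappa\,\big(|h|+t^{-n}\eta\big)
\]
for some constant $A>0$.
\begin{enumerate}[(i)]
\item If $\kappa=\eta^{-1/2}$, then $|h|\lesssim t^{-n}\eta$.
\item If $\kappa=1+t^{-1}\eta^{-3/2}$, then $|h|\lesssim t^{-n}\sqrt\eta$.
\end{enumerate}
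\end{lemma}

\begin{proof}
Let $\Phi=t^{-n}\beta_\epsilon(\eta)$, with $\epsilon$ arbitrary in case (i) and $\epsilon=1$ in case (ii). By \eqref{two} and \eqref{beta},
\[
\cP\Phi=t^{-n-1}\big(-U\beta_\epsilon''-n\beta_\epsilon-\tfrac12\eta\beta_\epsilon'\big)\ge t^{-1}\big(c\,\eta^{-p}-n-1\big)\Phi,
\]
where $c>0$, and $p=5/4$ in case (i), $p=3/2$ in case (ii). In both cases we can fix $\eta_0$ small and $t_0\ge2$ large, independently of $\epsilon$, so that
\[
\cP\Phi\ge2A\,t^{-1}\kappa\,\Phi\qquad\text{for }t\ge t_0,\quad\eta\le\eta_0 .
\]

The ratio $|h|/\Phi$ tends to $0$ at the wall, so it attains a maximum $M$ on $\{t_0\le t\le T,\ \eta\le\eta_0\}$. If this happens on $t=t_0$ or on $\eta=\eta_0$, the hypotheses bound $M$ independently of $T$ and $\epsilon$. Otherwise one of the nonpositive functions $\pm h-M\Phi$ vanishes at the maximum point, and there
\[
2MA\,t^{-1}\kappa\,\Phi\le M\,\cP\Phi\le|\cP h|\le A\,t^{-1}\kappa\,(M+2)\Phi .
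\]
Hence $M\le2$. Let $T\to\infty$, and in case (i) let $\epsilon\to0$. Where $t\le t_0$ or $\eta\ge\eta_0$, the conclusion is contained in the hypotheses.
\end{proof}

\section{Proof of Theorem \ref{main1}}

For $R\ge1$, the function $w^R(t,\psi)=w(Rt,\sqrt R\,\psi)$ also solves \eqref{pme}, and $\bar w$ is invariant under this scaling. Put $\phi^R=w^R-\bar w$ and $I=[1,2]$. Given $\psi_1\in(0,1]$, put $J_m=[\psi_1+m,\psi_1+m+1]$ for $m\ge0$.

\begin{lemma}\label{outer}
For all $N\ge0$, $\psi_1\in(0,1]$ and $R\ge2$,
\begin{equation}\label{sum}
\sum_{m\ge0}\|\phi^R\|_{N,I\times J_m}\lesssim_{\psi_1}R^{-1}.
\end{equation}
In particular, for all $k\ge0$ and $\eta_0>0$,
\begin{equation}\label{away}
|\partial_t^k\phi|\lesssim_{\eta_0}t^{-1-k}\qquad\text{for }t\ge2,\quad\eta\ge\eta_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\frac12\le t\le2$, Lemma \ref{basic} gives $w^R\sim\min(\psi,1)$ and $\int_0^\infty\psi|\phi^R|\,d\psi\lesssim R^{-1}$. Apply Lemma \ref{classical}(a) on $(\frac12,2]\times(\frac12\psi_1+m,\psi_1+m+2)$ and sum over $m$. To obtain \eqref{away}, take $R=t$.
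\end{proof}

\begin{proposition}\label{zero}
For all $t\ge1$, we have $|\phi|\lesssim t^{-1}\min(\eta,1)$.
\end{proposition}

\begin{proof}
For $t\le2$ this follows from \eqref{two}, and for $t\ge2$, $\eta\ge1$ it follows from \eqref{away}. In the remaining region, \eqref{blasius} and \eqref{two} give
\[
|\cP\phi|=|(U-\bar U)\bar w_{\psi\psi}|=\frac{|\bar w_t|\,|\phi|}{\bar U(U+\bar U)}\lesssim t^{-1}|\phi| .
\]
By \eqref{two} and \eqref{away}, Lemma \ref{wall}(i) applies with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The streamline $\psi$ lies at height $Y(t,\psi)=\int_0^\psi U^{-1}\,d\psi'$. Proposition \ref{zero} and \eqref{two} give $|U-\bar U|\lesssim t^{-1}$ and
\[
|Y-\bar Y|\lesssim\int_0^{\sqrt t}t^{-1}\eta^{-1/2}\,d\psi+t^{-1/2}\int_{\sqrt t}^\infty\psi|\phi|\,d\psi\lesssim t^{-1/2}.
\]
Since $|\bar u_y|\lesssim t^{-1/2}$, it follows that
\[
|u(x,Y)-\bar u(x,Y)|\le|U-\bar U|+|\bar u(x,\bar Y)-\bar u(x,Y)|\lesssim t^{-1}.
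\]
As $\psi$ ranges over $(0,\infty)$, so does $Y$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Write $H_k=\partial_t^kw$ and $P_k=H_k/w$. Differentiating $w_{\psi\psi}=2(\sqrt w)_t$ $k$ times in $t$ gives
\begin{equation}\label{Hk}
\partial_\psi^2H_k=\frac{H_{k+1}}{U}+UQ_k .
\end{equation}
Here $Q_0=0$, $Q_1=-\frac12P_1^2$, and in general $Q_k$ is a fixed linear combination of products $P_{l_1}\cdots P_{l_q}$ with $1\le l_i\le k$ and $l_1+\dots+l_q=k+1$.

\subsection{Bounds up to the Corner}\label{corner}

The compatibility conditions are used only in the following finite-time statement.

\begin{lemma}\label{inlet}
If $u_0$ is compatible to order $K$, there is $\psi_1\in(0,1]$ such that, for every $T>1$,
\[
|H_k|\lesssim_T\psi\qquad\text{on }(1,T]\times(0,\psi_1],\qquad 0\le k\le K.
\]
\end{lemma}

\begin{proof}
Choose $\psi_1$ so that \eqref{compat} holds on $(0,2\psi_1)$. Then $w_0\in W^{2K,\infty}_{\rm loc}(0,2\psi_1)$. By Lemma \ref{classical}(b), $\|w\|_{2K,[1,T]\times[\psi_0,\psi_1]}$ is finite for every $\psi_0>0$. So it suffices to work in a strip $\psi\le\psi_0$, with $\psi_0\le\min(\psi_1,\frac1{16})$ chosen below.

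The case $k=0$ is \eqref{two}. Assume the bound up to some $k<K$, and put $h=H_k$, $G=UQ_k$. Then $h$ extends continuously to $t=1$ with value $w_k$, and
\[
h_{\psi\psi}=h_t/U+G,\qquad |G|\lesssim\sqrt\psi,\qquad |w_k''|\lesssim\sqrt\psi .
\]
The last bound comes from \eqref{compat} and the identity \eqref{Hk} for the initial data.

For $1\le t\le t'\le T$, write $\tau=t'-t$ and $[g]=g(t',\psi)-g(t,\psi)$. By Theorem \ref{Oleinik}, $w_t=2u_{yy}$ is bounded. Also $G/\sqrt\psi$ is a smooth function of $H_0/\psi,\dots,H_k/\psi$, and $|[H_l]|\lesssim\tau\psi$ for $l<k$. Therefore
\begin{equation}\label{jumps}
|[1/U]|\lesssim\tau\psi^{-3/2},\qquad |[G]|\lesssim\psi^{-1/2}|[h]|+\tau\sqrt\psi,
\end{equation}
with constants independent of $\psi_0$.

Let $M$ be the maximum of
\[
\frac{|[h]|}{(\tau+\epsilon)\beta_\epsilon(\psi)}\qquad\text{over}\quad1\le t\le t'\le T,\quad 0<\psi\le\psi_0 .
\]
It is attained, because the ratio tends to $0$ at the wall. We claim that $M$ is bounded independently of $\epsilon$. Letting $\epsilon\to0$ then gives $|H_{k+1}|\lesssim\psi$ and closes the induction.

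We may assume that $M>0$, so that $t<t'$ at the maximum point. Changing the signs of $h$ and $G$ if necessary, we may also assume that $[h]>0$ there. If $\psi=\psi_0$, the claim follows from the bound for $h_t$ on that line. Otherwise, the function $[h]-M(\tau+\epsilon)\beta_\epsilon$ has a maximum equal to zero, and variation of $t'$ gives
\begin{equation}\label{later}
h_t(t',\psi)\ge M\beta_\epsilon(\psi).
\end{equation}

\emph{Case $t=1$.} Take second differences in $\psi$ at the maximum. Since $\beta_\epsilon$ is concave and $|w_k''|\lesssim\sqrt\psi$, we get $h_{\psi\psi}(t',\psi)\le C\sqrt\psi$. Hence $M\beta_\epsilon\le h_t=U(h_{\psi\psi}-G)\le C\psi$ at $(t',\psi)$, and $M\le2C$.

\emph{Case $t>1$.} Variation of $t$ and of $\psi$ gives $h_t(t,\psi)=M\beta_\epsilon$ and $[h_{\psi\psi}]\le M(\tau+\epsilon)\beta_\epsilon''$. Combining these with \eqref{beta}, \eqref{jumps} and \eqref{later}, we find
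\begin{align*}
\tfrac14M(\tau+\epsilon)\psi^{-7/4}\beta_\epsilon&\le-[h_{\psi\psi}]=-[h_t/U]-[G]\\
&\le M\beta_\epsilon\,|[1/U]|+|[G]|\le C_1(\tau+\epsilon)\big(M\psi^{-3/2}\beta_\epsilon+\sqrt\psi\big).
\end{align*}
The constant $C_1$ does not depend on $\psi_0$ or $\epsilon$. Choosing $C_1\psi_0^{1/4}\le\frac18$ yields $M\le16C_1$.
\end{proof}

\subsection{Sharp Decay Estimates of High-order Derivatives of $w$}

\begin{proposition}\label{high}
Suppose that, for $k\le K$, we have $H_k=O(\psi)$ as $\psi\to0$, uniformly for $t$ in compact subsets of $[2,\infty)$. Then
\[
|\partial_t^k\phi|\lesssim t^{-1-k}\eta\qquad\text{for }t\ge2,\quad\eta\le1,\quad 0\le k\le K.
\]
\end{proposition}

\begin{proof}
Put $h_k=\partial_t^k\phi$. The case $k=0$ is Proposition \ref{zero}. Let $k\ge1$ and assume the estimate for all smaller orders. By \eqref{Hk},
\[
\cP h_k=w\,(\bar Q_k-Q_k)+(U-\bar U)\Big(\frac{\bar H_{k+1}}{\bar U}-U\bar Q_k\Big).
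\]
The last term is $O(t^{-2-k}\eta)$ by \eqref{blasius} and Proposition \ref{zero}. For the first term, note that
\[
w\,(P_l-\bar P_l)=h_l-\bar P_l\,\phi=h_l+O(t^{-1-l}\eta).
\]
Thus $|P_l|\lesssim t^{-l}$ and $|P_l-\bar P_l|\lesssim t^{-1-l}$ for $1\le l<k$. Moreover, $P_k$ enters $Q_k$ only through the product $P_1P_k$. It follows that
\begin{equation}\label{hk}
|\cP h_k|\lesssim\big(t^{-1}+|P_1|\big)\big(|h_k|+t^{-1-k}\eta\big).
\end{equation}
The other hypotheses of Lemma \ref{wall} hold with $n=k+1$, by assumption and by \eqref{away}. If $k\ge2$, then $|P_1|\lesssim t^{-1}$, and part (i) of that lemma gives the result.

For $k=1$ we first need a bound on $P_1$. Fix a point $(t_*,\psi_*)$ with $t_*\ge2$ and $\eta_*=\psi_*/\sqrt{t_*}\le1$. Set
\[
w^*(\tau,\sigma)=\eta_*^{-1}\,w\big(t_*+\tfrac14t_*\eta_*^{3/2}\tau,\ \psi_*+\tfrac12\psi_*\sigma\big),\qquad-1<\tau\le0,\quad|\sigma|<1,
\]
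and define $\bar w^*$ in the same way. Both functions solve \eqref{pme} in $(\tau,\sigma)$ and are comparable to $1$. By Proposition \ref{zero}, they differ by $O(t_*^{-1})$. Lemma \ref{classical}(a) then gives $|h_1|\lesssim t^{-2}\eta^{-1/2}$, so that
\[
|P_1|\lesssim t^{-1}\big(1+t^{-1}\eta^{-3/2}\big).
\]
Now \eqref{hk} and Lemma \ref{wall}(ii) give $|h_1|\lesssim t^{-2}\sqrt\eta$, and hence $|P_1|\lesssim t^{-1}\eta^{-1/2}$. Finally, \eqref{hk} and Lemma \ref{wall}(i) give $|h_1|\lesssim t^{-2}\eta$.
\end{proof}

\subsection{Sharp $L^\infty$ Decay Estimates of $u$}

It remains to return to the physical variables.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K=\lceil N/2\rceil$ and take $\psi_1$ from Lemma \ref{inlet}. Regard $u$ and $\bar u$ as functions of $(t,y)$. The solution corresponding to $w^R$ is $u^R(t,y)=u(Rt,\sqrt R\,y)$. By scaling, it suffices to prove
\begin{equation}\label{goal}
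\|u^R-\bar u\|_{N,I\times(0,\infty)}\lesssim R^{-1}\qquad\text{for }R=1\text{ and for }R\ge2 .
\end{equation}

\emph{Step 1: Estimates in von Mises variables.} For these values of $R$,
\begin{equation}\label{input}
|\partial_t^k\phi^R|\lesssim R^{-1}\psi\quad(t\in I,\ \psi\le\psi_1,\ k\le K),\qquad\sum_{m\ge0}\|\phi^R\|_{N,I\times J_m}\lesssim R^{-1}.
\end{equation}
For $R\ge2$, this follows from Lemma \ref{inlet}, Proposition \ref{high} and \eqref{sum}. For $R=1$, the first bound is Lemma \ref{inlet}. The second follows by applying Lemma \ref{classical}(b) around each $J_m$ and summing. Here the $L^1$ norms are summable by \eqref{two}, the norms of the data are summable by hypothesis, and $\bar w-1$ decays rapidly with all its derivatives. From now on we drop the superscript $R$.

\emph{Step 2: A regular coordinate at the wall.} Put $\psi=\mu(s)$, where $\mu$ is smooth, $\mu(s)=s^2$ on $[0,1]$, $\mu'>0$ on $(0,\infty)$, and $\mu'$ is constant on $[2,\infty)$. Let $a=U/\mu'(s)$, viewed as a function of $(t,s)$. Then $a\sim1$ and $\bar a\sim1$, and all derivatives of $\bar a$ are bounded. We claim that
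\begin{equation}\label{a}
\|a-\bar a\|_{N,I\times(0,\infty)}\lesssim R^{-1}.
\end{equation}
For $s\ge\sqrt{\psi_1}$ this is the second bound in \eqref{input}.

For $s\le\sqrt{\psi_1}$, put $b=a^2=w/(4\psi)$. Equation \eqref{pme} becomes $(s^3b_s)_s=4s^4a_t$. Since $b$ and $a_t$ are bounded, integration in $s$ gives
\begin{equation}\label{ode}
b_s=4s^2\int_0^1\theta^4a_t(t,\theta s)\,d\theta,\qquad b_{ss}=4s\Big(a_t-3\int_0^1\theta^4a_t(t,\theta s)\,d\theta\Big).
\end{equation}
These identities are linear in $(b,a)$, so they also hold for $(b-\bar b,a-\bar a)$.

We show by induction on $j$ that $\partial_t^i\partial_s^j(b-\bar b)$ and $\partial_t^i\partial_s^j(a-\bar a)$ are $O(R^{-1})$ whenever $2i+j\le2K$. At each stage the bound for $a-\bar a$ follows from those for $b-\bar b$ by the chain rule. The case $j=0$ is the first bound in \eqref{input}. If $j=1$, then $i+1\le K$, and we use the first identity in \eqref{ode}. If $j\ge2$, the second identity expresses $\partial_t^i\partial_s^j(b-\bar b)$ through $\partial_t^{i+1}\partial_s^l(a-\bar a)$ with $l\le j-2$, and these are already bounded. This proves \eqref{a}.

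\emph{Step 3: The change of variables.} In the coordinates $(t,s)$ we have $U=\mu'a$ and $Y=\int_0^sa^{-1}\,ds'$. Hence
\begin{equation}\label{UY}
\|U-\bar U\|_{N,I\times(0,\infty)}+\|Y-\bar Y\|_{N,I\times(0,\infty)}\lesssim R^{-1}.
\end{equation}
This follows from \eqref{a}, together with the summability in \eqref{input} for the derivatives $\partial_t^i(Y-\bar Y)$. All derivatives of $\bar U$ and $\bar Y$ of positive order are bounded, by the rapid decay of $1-F$.

The physical derivatives are
\[
\partial_y=a\,\partial_s,\qquad \partial_x=\partial_t-aY_t\,\partial_s,\qquad\text{where }a=1/Y_s .
\]
By induction, for $2i+j\le N$, the value $(\partial_x^i\partial_y^ju)(t,Y)$ is a fixed polynomial in $a$, $U$, and those derivatives of $U$ and $Y$ of positive order that occur in \eqref{UY}. The same polynomial gives $(\partial_x^i\partial_y^j\bar u)(t,\bar Y)$. Therefore
\[
\big|(\partial_x^i\partial_y^ju)(t,Y)-(\partial_x^i\partial_y^j\bar u)(t,\bar Y)\big|\lesssim R^{-1}.
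\]
Since $\partial_x^i\partial_y^{j+1}\bar u$ is bounded and $|Y-\bar Y|\lesssim R^{-1}$, we may replace $\bar Y$ by $Y$ here. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Wang and Zhang \cite[Lemma 2.1 and Proposition 3.1]{WZ1} proved the following for every solution given by Theorem \ref{Oleinik}: if $k\ge1$ and $1<t_1<t_2$, then $|\partial_t^kw|\le C\psi$ for $t_1\le t\le t_2$ and small $\psi$. So Proposition \ref{high} applies for every $K$. Together with \eqref{sum}, it gives \eqref{input} for all $N$ and all $R\ge2$, with $\psi_1=1$. Steps 2 and 3 above use no further hypothesis on $u_0$, so \eqref{goal} holds for $R\ge2$.
\end{proof}

\end{document}
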